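# Exact Bounds on Critical Spreading in the Contact Process with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove inequalities for the critical behavior of the randomly diluted contact process, valid for every dilution and every dimension $d\ge2$. At the critical point, the probability of spreading to distance $L$ is at least a constant times $L^{-d}$ for arbitrarily large $L$. In two dimensions the critical spreading exponents, if they exist, obey $\eta+z\ge0$ and $\delta\le 2z$. The activated scaling favored by large simulations would turn both into equalities. The values $\delta\simeq0.60$, $\eta\simeq-0.42$, $z\simeq0.24$ reported by Moreira and Dickman cannot be asymptotic for any choice of parameters. We also obtain the Harris bound $\nu_\perp\ge2/d$ for the true correlation length. No scaling hypothesis enters the theorems.

---

The contact process (CP) [1] is the standard example of a transition between an active phase and an absorbing state. Its critical point is usually probed by following the spread from a single particle [2]. The Harris criterion [3] indicates that frozen randomness alters this transition below four dimensions. Noest observed such a change, along with slow relaxation caused by rare favorable regions [4].

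Moreira and Dickman simulated spreading on the diluted square lattice [5]. They found power laws with a decaying mean population and a large violation of hyperscaling. Their later work pointed instead to logarithmic time dependence [6]. This behavior is now attributed to an infinite-randomness fixed point with activated scaling [7], a picture supported by the extensive simulations of Vojta, Farquhar, and Mast [8]. The evidence in two dimensions is numerical or rests on approximate renormalization schemes. It is delicate, because rare regions also produce power laws below the critical point.

Rigorous work has dealt mostly with other questions. It includes an intermediate phase in one dimension [9], extinction at small creation rates [10], a shape theorem in strongly supercritical environments [11], and extinction at criticality in a half-space [12]. We know of no proven bound on the critical spreading exponents of the disordered model for $d\ge2$. In the pure CP such bounds are easy: the mean population satisfies $n(t+s)\le n(t)n(s)$, and so it cannot decay at criticality. Frozen disorder destroys this inequality, since the process revisits the same favorable regions.

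In this paper we supply a replacement. We show that if spreading is too weak, the system lies strictly inside the absorbing phase. Our multiscale arguments are in the tradition of Klein [10] and of Gouéré's treatment of continuum percolation [13]. The new ingredients are a bound on the lifetimes of rare regions in terms of spreading probabilities, and a renormalization inequality that allows arbitrarily long waiting times.

Sites of $\mathbb Z^d$ are removed independently with probability $x<1$, giving an environment $\omega$. We use the graphical construction [14]. Each site carries death marks at rate 1, and each ordered pair of neighbors carries arrows at rate $\lambda/2d$. A *path* moves forward in time on the remaining sites, may follow arrows, and never crosses a death mark. The set $\xi_t$ consists of the sites reached at time $t$ by paths from the origin at time 0. It is empty if the origin is removed, a convention that only multiplies averages by $1-x$. We write $\mathbb P_\omega$ for probabilities in a fixed environment, and $\mathbb P,\mathbb E$ when the disorder is averaged too. Distances $|y|$ are in the maximum norm, and $B(y,\ell)=\{w:|w-y|\le\ell\}$.

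Let $\rho(y,t)=\mathbb P(y\in\xi_t)$. The usual observables are
$$P(t)=\mathbb P(\xi_t\ne\emptyset),\qquad n(t)=\sum_y\rho(y,t),\qquad R^2(t)=\frac1{n(t)}\sum_y\|y\|_2^2\,\rho(y,t).$$
We need two more. For integer $\ell\geq1$, let $\pi_\omega(y,\ell)$ be the $\mathbb P_\omega$-probability that a path from $(y,0)$ ever gets to distance $\ell$ from $y$. It depends only on $\omega$ in $B(y,\ell)$. With $r_t=\max\{|y|:y\in\xi_t\}$, put
$$\pi(\ell)=\mathbb E\,\pi_\omega(0,\ell),\qquad Q(t)=\mathbb E\big[(1+r_t)^d;\ \xi_t\ne\emptyset\big].$$

We call the process *confined* if $\pi(L)$ decays faster than every power of $L$. A confined process dies out, since survival in a finite set is impossible.

**Theorem 1.** *There is $\varepsilon>0$, depending only on $d$, with the following property. If $\limsup_L L^d\pi(L)<\varepsilon$ at $(\lambda,x)$, then the process is confined throughout a neighborhood of $(\lambda,x)$. If the process is not confined, then moreover $\pi(L)\ge\varepsilon L^{-40d^2}$ for all large $L$.*

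Thus the process is not confined anywhere on the boundary of the survival region, and in particular at the critical rate $\lambda_c(x)$. There,
$$\limsup_{L\to\infty}L^d\pi(L)\ge\varepsilon. \tag{1}$$

**Theorem 2.** *Suppose the process is not confined, and let $b=8\sqrt{(d+1)\ln2}$.*

*(a) $Q(t)>\exp(-b\sqrt{\ln t})$ for arbitrarily large $t$.*

*(b) If $P(t)=O(t^{-\delta})$ for some $\delta>0$, then $\limsup_t Q(t)>0$.*

**Corollary 1.** *Let $d=2$, and suppose that $P=t^{-\delta+o(1)}$, $n=t^{\eta+o(1)}$ and $1+R^2=t^{z+o(1)}$. If the process is confined, then $\eta=-\delta$ and $z=0$. Otherwise, and in particular at $\lambda_c(x)$,*
$$\eta+z\ge0,\qquad \delta\le2z. \tag{2}$$

For the last result, let $h(y)$ be the probability under $\mathbb P$ that $y$ is ever occupied. Define the correlation length by $1/\xi_\perp=-\lim_k k^{-1}\ln h(ke_1)$, where $e_1$ is a unit lattice vector.

**Corollary 2.** *If $(\lambda,x)$ is on the phase boundary and $0<x<1$, there is $c>0$ such that, for small $\Delta>0$,*
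$$\xi_\perp(\lambda,x+\Delta)\ge c\,\Delta^{-2/d}/\ln(1/\Delta).$$

We begin the proofs with two lemmas. Given an integer scale $s$, call the points of $s\mathbb Z^d$ *centers*, and assign to each site $w$ the center $y(w)=s\lfloor w/s\rfloor$. Then $w\in B(y(w),s)$. Set $p_0=(4d)^{-9^d}$ and $N=65^d$. The first lemma is a Peierls estimate.

**Lemma 1.** *Let each center be bad with probability at most $p_0$, independently for centers at mutual distances greater than $4s$. Outside an event of probability $2^{-m}$, every nearest-neighbor walk from the origin to distance $(m+1)s$ visits a site $w$ whose center is not bad, and afterwards reaches distance $2s$ from $y(w)$.*

*Proof.* The centers assigned along the walk contain a self-avoiding path of $m$ centers starting at 0. Each has norm at most $(m-1)s$, so the walk ends at distance at least $2s$ from it. There are at most $(2d)^m$ such paths, and each contains at least $m/9^d$ centers at mutual distances greater than $4s$. The probability that one of the paths is entirely bad is at most $(2d)^mp_0^{m/9^d}=2^{-m}$. ∎

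The second lemma says that a region lives long only if it contains a long-lived smaller region, or many sites that can spread far. For a finite set $D$, let $T_\omega(D)$ be the mean lifetime of the process restricted to $D$, with all remaining sites of $D$ initially occupied. Fix $\lambda_0\ge\lambda$ and let $\kappa=2(1+\lambda_0)$.

**Lemma 2.** *We have $T_\omega(D)\le e^{\kappa|D|}$. If $T_\omega(B(y,\ell))\le\tau$ for all $y\in D$, then*
$$T_\omega(D)\le|D|(1+\tau)\exp\Big[\kappa+\kappa\sum_{y\in D}\pi_\omega(y,\ell)\Big]. \tag{3}$$

*Proof.* For $u\ge1$, let $\theta_y$ be the probability that a path from $(y,0)$ stays in $D$ until time $u$. With probability at least $1/\kappa$, a death mark occurs at $y$ before time 1 and before any arrow leaves $y$. Hence $1-\theta_y\ge1/\kappa$, which implies $1-\theta_y\ge e^{-\kappa\theta_y}$.

By the Harris–FKG inequality [14], the restricted process is extinct at time $u$ with probability at least $\prod_y(1-\theta_y)$. Restarting from the full state after each failure gives
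$$T_\omega(D)\le u\exp\Big(\kappa\sum_y\theta_y\Big).$$
The choice $u=1$ proves the first claim. For the second, take $u=|D|(1+\tau)$. A path lasting until $u$ either travels distance $\ell$ or survives inside $B(y,\ell)$. Markov's inequality therefore gives $\theta_y\le\pi_\omega(y,\ell)+1/|D|$. ∎

The main step is a bootstrap from a finite range of scales.

**Proposition.** *Let $a>d$. There are $\varepsilon_a=\varepsilon_a(d)>0$ and $r_0=r_0(a,d,\lambda_0)$ such that the following holds for all $\lambda\le\lambda_0$, all $x$, and all integers $r\ge r_0$ and $1\le L\le r^{1/(40d)}$. If*
$$\ell^d\pi(\ell)\le\varepsilon_a\quad\text{for }L\le\ell\le r, \tag{4}$$
*then $\pi(\ell)\le\ell^{-a}$ for every $\ell>r$.*

*Proof.* It suffices to prove $\pi(r)\le(r+1)^{-a}$. Since $\pi$ is nonincreasing, this extends (4) to $r+1$ when $r_0$ is large, and the claim follows by induction. We shall show that a typical box of radius $r$ is too short-lived to push the process across its own barriers. Constants $C$ depend only on $a,d,\lambda_0$.

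*Step 1: lifetimes.* Put $q=\lceil40(a+2d+2)\rceil$ and $A=(3^dq)^q$, and require $\varepsilon_a\le A^{-d}$. Let $\ell_j=A^jL$ for $0\le j\le J$, where $J$ is the largest index with $\ell_J\le r$. Partition the lattice into nested cubes of sides $\ell_j$. For a cube $U$ of side $\ell_j$, define
$$X_j(U)=\sum_{y\in U}\pi_\omega(y,\ell_j),\qquad m_j=\mathbb E X_j(U)^q.$$
By (4), $\mathbb EX_j\le A^{-d}$. Also, $X_{j+1}(U)$ is at most the sum of $X_j$ over the $A^d$ subcubes of $U$. These subcubes split into $3^d$ classes, within each of which the $X_j$ are independent.

We use a form of Rosenthal's inequality [15]. If $Y_i\ge0$ are independent, $S_k=\sum_i\mathbb EY_i^k$ and $S_1\le1$, then
$$\mathbb E\Big(\sum_iY_i\Big)^q\le q^q\max(1,S_q).$$
To see this, expand the power. Each of the at most $q^q$ partitions of its $q$ factors contributes at most $\prod S_k$, where $k$ runs over the block sizes. Hölder's inequality gives $S_k\le\max(1,S_q)^{(k-1)/(q-1)}$, and these exponents sum to at most 1.

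Applying this within each class, we find $m_{j+1}\le A\max(1,A^dm_j)$. Since $m_0\le L^{dq}$, it follows that
$$m_j\le L^{dq}A^{(d+1)j}\le r^{q/40+d+1}.$$
At most $Cr^d$ cubes, counting all levels, meet $B(0,3r)$. By Markov's inequality, all of them satisfy $X_j\le r^{1/20}$, except with probability
$$Cr^{2d+1-q/40}\le Cr^{-a-1}.$$

Suppose they all do. Apply (3) to $B(0,r)$ with $\ell=\ell_J$, then to the resulting boxes with $\ell=\ell_{J-1}$, and so on. Every box that occurs lies in $B(0,3r)$ and meets at most $(2A+1)^d$ cubes of the level being used. Each of the $J+1\le C\ln r$ applications thus costs a factor at most $\exp(Cr^{1/20})$. The final boxes have radius $L$, and lifetimes at most $\exp(Cr^{1/40})$ by the first part of Lemma 2. Hence
$$T_\omega(B(0,r))\le\exp(Cr^{1/20}\ln r). \tag{5}$$

*Step 2: barriers.* Let $g_\omega(y,s)$ be the $\mathbb P_\omega$-probability that some path starting in $B(y,s)$ at time 0 reaches distance $2s$ from $y$. It depends only on $\omega$ in $B(y,2s)$. At scale $s_k=16^kL$, call a center $y$ bad if
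$$g_\omega(y,s_k)>g_k:=e^{-2^k}/(4N^2).$$
Let $q_k$ be the probability that a given center is bad. Since $g_\omega(y,L)\le\sum_{w\in B(y,L)}\pi_\omega(w,L)$, we have $q_0\le3^d\varepsilon_a/g_0$. We claim that
$$q_{k+1}\le N^2q_k^2+2N\varepsilon_a\qquad(s_k\le r). \tag{6}$$

Write $s=s_k$. The box $B(0,32s)$ contains $N$ centers. Outside an event with the probability on the right of (6), two things hold:

- any two bad centers in this box are within distance $4s$ of each other;
- $\sum_{w\in B(0,32s)}\pi_\omega(w,s)\le1/2$.

The norms of the bad centers then lie among five consecutive multiples of $s$. So at least two of the five radii $v=16s,18s,\dots,24s$ are *free*, meaning that no bad center has norm $v$ or $v+s$.

For a free $v$, let $H(v)$ be the $\mathbb P_\omega$-probability that some path starting in $B(0,v+s)$ at time 0 reaches norm $v+3s$. A starting site outside $B(0,v)$ is within distance $s$ of a center of norm $v$ or $v+s$, obtained by rounding its coordinates toward zero. Such sites together contribute at most $Ng_k$.

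The process started from $B(0,v)$ must first reach norm $v+s$, which has probability at most $1/2$. At that moment it is contained in $B(0,v+s)$. The strong Markov property and monotonicity in the initial state give
$$H(v)\le Ng_k+\tfrac12H(v),$$
so $H(v)\le2Ng_k$.

Now take free radii $v<v'$. When the process started from $B(0,16s)$ first reaches norm $v+3s$, it is contained in $B(0,v'+s)$. Therefore
$$g_\omega(0,16s)\le H(v)H(v')\le(2Ng_k)^2=g_{k+1},$$
which proves (6). If $\varepsilon_a$ is small enough, induction gives $q_k\le\min(p_0,1/(2N^2))$ whenever $s_k\le r$.

*Step 3: comparison.* Choose $s=s_k$ with $\sqrt r/16<s\le\sqrt r$. For large $r$ we have $2^k=(s/L)^{1/4}\ge r^{1/9}$. Apply Lemma 1 with $m=\lfloor r/s\rfloor-1$, and assume that its conclusion and (5) both hold.

A path from the origin, stopped on reaching norm $r$, visits some $w$ whose center is not bad, and then reaches distance $2s$ from that center. It arrives at $w$ either at time 0 or through an arrow, while the process restricted to $B(0,r)$ is alive. The expected number of arrows into this box during the life of that process is at most $\lambda(2r+1)^dT_\omega(B(0,r))$. The evolution after each arrow is independent of the past, so
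$$\pi_\omega(0,r)\le\big[1+\lambda(2r+1)^dT_\omega(B(0,r))\big]g_k.$$
Averaging over $\omega$ yields
$$\pi(r)\le Cr^{-a-1}+2^{-m}+\exp\big(Cr^{1/20}\ln r-r^{1/9}\big).$$
Since $m\ge\sqrt r-2$, this is at most $(r+1)^{-a}$ for $r\ge r_0$. ∎

*Proof of Theorem 1.* Take $\varepsilon=\varepsilon_{d+1}$ and $\lambda_0=\lambda+1$. If $\limsup L^d\pi(L)<\varepsilon$, then for large $L$ the inequalities (4) hold strictly with $a=d+1$ and $r=L^{40d}$. There are finitely many of them. Each $\pi(\ell)$ is continuous in $(\lambda,x)$, being a polynomial in $x$ whose coefficients are combinations of absorption probabilities of finite Markov chains. So (4) persists in a neighborhood of $(\lambda,x)$.

Throughout that neighborhood the Proposition gives $\ell^d\pi(\ell)\to0$. We may then apply it again with any $a$, which proves confinement.

If the process is not confined, (4) must fail somewhere in $[L,L^{40d}]$ for every large $L$. Monotonicity of $\pi$ gives the last assertion. ∎

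We turn to time dependence. Let $F(L,u)$ be the probability under $\mathbb P$ that some path contained in the time interval $[0,u]$ starts in $B(0,L)$ and reaches norm $2L$. The path may start at any time. We call this event, or a translate of it, a *crossing*.

A crossing uses at least $L$ successive arrows, so
$$F(L,u)\le(2L+1)^d(\lambda u)^L/L!\ \longrightarrow\ 0\qquad(L\to\infty). \tag{7}$$
Crossings around centers at mutual distances greater than $4L$ are independent. A process that reaches a given distance after time $u$ is alive at time $u$. Lemma 1, with "bad" meaning that a crossing occurs, therefore gives
$$\pi((m+1)L)\le P(u)+2^{-m}\qquad\text{if }F(L,u)\le p_0. \tag{8}$$

Write $Q^*(t)=\sup_{t'\ge t}Q(t')$.

**Lemma 3.** *There is $C_1=C_1(d)$ such that, for all $L\ge1$, $u>0$ and $K\ge1$,*
$$F(16L,Ku)\le C_1K\big[F(L,u)^2+Q^*(u/2)\big]. \tag{9}$$

*Proof.* Consider a path from $B(0,16L)$ to norm $32L$ within $[0,Ku]$. Stop it on first reaching norm $32L$, and start it at its last visit to norm $16L$. Its *early part* ends on first reaching norm $23L$. Its *late part* begins at its last visit to norm $25L$.

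Each part runs from a norm $v$, a multiple of $L$, to the norm $v+7L$. It therefore makes crossings around two centers of norms $v$ and $v+5L$. If either part lasts at most $u/2$, both of its crossings occur in one of the windows $[iu/2,iu/2+u]$, $0\le i\le2K$. By independence, this has probability at most $3KN^2F(L,u)^2$.

Otherwise each part contains a time that is a multiple of $u/2$. The positions at these two times are at least $2L$ apart. Using $u/2$ as the unit of time, split the interval between them into dyadic intervals $[i2^j,(i+1)2^j]$, with at most two of each length. Let $c_j=c\,2^{-j/(2d)}$, with $c$ chosen so that $2\sum_{j\ge0}c_j=1$. Over one of these intervals, of length $2^j$ say, the displacement is at least $2Lc_j$.

For a given interval, sum over the starting site in $B(0,32L)$ and use Markov's inequality. The probability of such a displacement is at most
$$(64L+1)^d\,\frac{Q(2^ju/2)}{(2Lc_j)^d}\le N(2c)^{-d}\,2^{j/2}Q^*(u/2).$$
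There are at most $2K2^{-j}$ dyadic intervals of length $2^j$ in the available time. The sum over $j$ converges, and (9) follows. ∎

*Proof of Theorem 2.* Suppose there are sequences $K_k\ge1$ and $u_{k+1}=K_ku_k$ such that, for all $k\ge k_0$,
$$K_k^{-2}\le p_0,\qquad 2C_1K_{k+1}^2\le K_k^3,\qquad Q^*(u_k/2)\le K_k^{-4},\qquad P(u_k)=O(16^{-(d+1)k}). \tag{10}$$
We show that the process is then confined.

By (7) we can choose $L_{k_0}$ with $F(L_{k_0},u_{k_0})\le K_{k_0}^{-2}$. Put $L_{k+1}=16L_k$. Lemma 3 and induction give $F(L_k,u_k)\le K_k^{-2}$ for all $k\ge k_0$. Using (8) with $m=4(d+1)k$, we obtain
$$\pi((m+1)L_k)=O(16^{-(d+1)k}).$$
The lengths $(m+1)L_k$ are of order $k16^k$, so monotonicity gives $L^d\pi(L)\to0$. Theorem 1 now implies confinement.

If (a) fails, take $K_k=2^{(d+1)k}$ and $u_k=2\cdot2^{(d+1)k(k-1)/2}$. Since $k(k-1)/2\ge k^2/4$ for $k\ge2$, our choice of $b$ gives
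$$Q^*(u_k/2)\le16^{-(d+1)k}=K_k^{-4}$$
for large $k$. As $P\le Q$, all of (10) holds, a contradiction.

For (b), take $K_k=K=\max(2C_1,\,p_0^{-1/2},\,16^{(d+1)/\delta})$ and $u_k=K^k$. If $\limsup Q<K^{-4}$, then (10) holds for large $k$, again a contradiction. ∎

*Proof of Corollary 1.* In two dimensions
$$Q(t)\le\sum_y(1+|y|)^2\rho(y,t)\le2n(t)\,[1+R^2(t)],$$
so Theorem 2(a) gives $\eta+z\ge0$. At least three quarters of the sum defining $n$ comes from sites within Euclidean distance $2R$ of the origin. Since $\rho(y,t)\le P(t)$, we have $n\le\frac43(4R+1)^2P$. Thus $\eta\le z-\delta$, and $\delta\le2z$ follows.

In the confined case, fix $\alpha>0$. Use $\rho(y,t)\le P(t)$ for $|y|\le t^\alpha$, and $\rho(y,t)\le\pi(|y|)$ elsewhere. For every $a$ this gives
$$P\le n\le n(1+R^2)\le O(t^{4\alpha})P+O(t^{-a}).$$
Since $\alpha$ is arbitrary, $\eta=-\delta$ and $z=0$. ∎

*Proof of Corollary 2.* We combine the last assertion of Theorem 1 with the change-of-measure idea of Chayes, Chayes, Fisher, and Spencer [16].

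In a fixed environment, the probability of reaching $y+y'$ is at least the probability of reaching $y$ times that of reaching $y+y'$ from $y$. Both factors increase when sites are restored. The FKG inequality therefore gives $h(y+y')\ge h(y)h(y')$. So the limit defining $1/\xi_\perp$ exists and equals the infimum over $k$.

By symmetry, some $y$ with first coordinate $L$ has $h(y)\ge\pi(L)/(2L+1)^d$. Reflecting its other coordinates gives $h(2Le_1)\ge h(y)^2$. Hence
$$1/\xi_\perp\le L^{-1}\ln\big[(2L+1)^d/\pi(L)\big]. \tag{11}$$

Let $x'=x+\Delta$, and indicate the dilution by a subscript. The function $\pi_\omega(0,L)$ takes values in $[0,1]$ and depends on $(2L+1)^d$ sites. The Cauchy–Schwarz inequality gives
$$\pi_x(L)^2\le\pi_{x'}(L)\Big[1+\frac{\Delta^2}{x'(1-x')}\Big]^{(2L+1)^d}.$$
For $L=\lfloor\Delta^{-2/d}\rfloor$ the last factor is bounded. By Theorem 1, $\pi_{x'}(L)$ is then at least a constant times $L^{-80d^2}$. Substitution in (11) finishes the proof. ∎

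Table I compares these results with the exponents proposed for the square lattice.

**TABLE I.** Spreading exponents in two dimensions. By Eq. (2), the last two columns are nonnegative at any critical point.

| | $\delta$ | $\eta$ | $z$ | $\eta+z$ | $2z-\delta$ |
|---|---|---|---|---|---|
| Pure CP, as quoted in [5] | 0.46 | 0.214 | 1.13 | 1.34 | 1.80 |
| Diluted CP [5] | 0.60 | −0.42 | 0.24 | −0.18 | −0.12 |
| Activated scaling [7,8] | 0 | 0 | 0 | 0 | 0 |

The exponents of Ref. [5] violate both inequalities. They also differ from the form $(\delta,-\delta,0)$ required of a confined process, so they are not asymptotic at any $(\lambda,x)$. More generally, a power-law decay of $n(1+R^2)$ proves that the system is strictly subcritical. This agrees with the later estimate $\lambda_c(0.2)=2.1075(1)$ [8], which lies above the value $2.097(2)$ of Ref. [5].

It also suggests why hyperscaling appeared to fail. In the confined regime $4\delta+2\eta-2z=2\delta$, which is positive whenever $\delta>0$.

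At the critical point, Eq. (2) shows that $z=0$ forces $\delta=\eta=0$. Thus if the radius grows only logarithmically, neither $P$ nor $n$ can follow a nontrivial power law.

Equation (1) and Corollary 2 remain informative under activated scaling. With the usual identification $\pi(L)\sim L^{-\beta/\nu_\perp}$, they read $\beta/\nu_\perp\le d$ and $\nu_\perp\ge2/d$. The simulation values in two dimensions are $0.96(2)$ and $1.20(15)$, respectively [8].

In summary, we have proved a criterion for the diluted CP to be strictly subcritical, and derived from it bounds on spreading along the entire phase boundary. They exclude the power laws originally reported for this model, and Eq. (2) is optimal if activated scaling holds. We have not proved activated scaling itself: positive critical values of $\delta$ and $z$ obeying Eq. (2) are not excluded by our argument. Nor have we shown that the process dies out at $\lambda_c(x)$.
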